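# Copies of $\ell_p(\kappa)$ in Lipschitz-free $p$-spaces and their subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<p\le 1$ and let $(M,d)$ be a $p$-metric space. We prove that every nonseparable closed subspace $X$ of $\mathcal F_p(M)$ contains almost isometric copies of $\ell_p(\operatorname{dens}X)$. The same holds for all infinite-dimensional closed subspaces exactly when the completion of $(M,d^p)$ is purely 1-unrectifiable. This condition also characterizes the Schur $p$-property and the absence of $L_p$. Finally, we determine when $\ell_p(\kappa)$ is complemented in $\mathcal F_p(M)$, with the optimal constant.

## 1. Introduction

Scalars are real and $0<p\le1$. A $p$-metric is a function $d$ such that $d^p$ is a metric. We use the following terms.

- A $p$-Banach space has the *Schur $p$-property* [4] if every infinite, bounded, uniformly separated subset contains a sequence equivalent to the unit vector basis of $\ell_p$.
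- A metric space is *purely 1-unrectifiable* if it contains no bi-Lipschitz copy of a compact subset of $\mathbb R$ of positive measure.
- $\ell_p(\kappa)$ is *$C$-complemented* in $X$ if there are operators $S:\ell_p(\kappa)\to X$ and $P:X\to\ell_p(\kappa)$ with $PS=\mathrm{Id}$ and $\|P\|\|S\|\le C$.

### Previously known results

Albiac, Ansorena, Cúth and Doucha [1] proved that $\mathcal F_p(M)$ contains $\ell_p$ for every infinite $p$-metric space $M$. If $M$ is a metric space, or has $\operatorname{dens}M$ isolated points, they showed that $\ell_p(\operatorname{dens}M)$ is $C$-complemented for all $C>2^{1/p}$. This extended results for $p=1$ from [8, 11]. They left open whether $\ell_p(\operatorname{dens}M)$ always embeds. They also asked whether $\ell_p$ embeds isometrically when $M$ is a metric space with an accumulation point, which Cúth and Johanis [9] had proved for $p=1$.

The strongest later results I know of are these.

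- Albiac and Ansorena [3] proved that the canonical map $\mathcal F_p(A)\to\mathcal F_p(M)$ is an isomorphic embedding for all $A\subset M$.
- Albiac, Ansorena and Cúth [5] proved that if $M$ is a $q$-metric space for some $q>p$, then $\mathcal F_p(M)$ has the Schur $p$-property. Hence all its infinite-dimensional closed subspaces contain $\ell_p$.
- Aliaga, Gartland, Petitjean and Procházka [6] proved that $\mathcal F_1(M)$ has the Schur property if and only if it does not contain $L_1$, if and only if the completion of $M$ is purely 1-unrectifiable.
- Aliaga, Noûs, Petitjean and Procházka [7] proved that every nonseparable closed subspace of $\mathcal F_1(M)$ contains the separable space $\ell_1$.

### New results

**Theorem A.** *Let $M$ be an infinite $p$-metric space.*

1. *For every $\varepsilon>0$, $\mathcal F_p(M)$ contains a $(1+\varepsilon)$-isomorphic copy of $\ell_p(\operatorname{dens}M)$. If the completion of $M$ has an accumulation point, $\mathcal F_p(M)$ contains $\ell_p$ isometrically.*
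2. *Every nonseparable closed subspace $X\subset\mathcal F_p(M)$ contains a $(1+\varepsilon)$-isomorphic copy of $\ell_p(\operatorname{dens}X)$ for every $\varepsilon>0$.*
3. *The conclusion of (2) holds for all infinite-dimensional closed subspaces if and only if the completion of $(M,d^p)$ is purely 1-unrectifiable.*

Part (1) answers the two questions from [1] mentioned above. Parts (2) and (3) follow from the next two theorems.

**Theorem B.** *Let $M$ be any $p$-metric space. Let $W\subset\mathcal F_p(M)$ be uncountable and bounded, with $\|w-w'\|\ge\theta>0$ for distinct $w,w'\in W$. Then $W$ has a subset $W'$ of the same cardinality such that*
$$\Big\|\sum_{w\in W'}a_ww\Big\|^p\ge 2^{-14}\,\theta^p\sum_{w\in W'}|a_w|^p$$
*for all finitely supported $(a_w)$. If $p=1$, $W'$ can be chosen with closed span complemented in $\mathcal F_1(M)$.*

**Theorem C.** *For every $p$-metric space $M$ the following are equivalent.*

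- *(a) The completion of $(M,d^p)$ is purely 1-unrectifiable.*
- *(b) $\mathcal F_p(M)$ has the Schur $p$-property.*
- *(c) Every infinite-dimensional closed subspace of $\mathcal F_p(M)$ contains a copy of $\ell_p$.*
- *(d) $\mathcal F_p(M)$ contains no copy of $\ell_2$.*
- *(e) $\mathcal F_p(M)$ contains no copy of $L_p[0,1]$.*

For $p=1$ this is known from [6]. For $p<1$ it replaces the sufficient condition of [5] by a characterization, and covers strictly more spaces (Remark 6). To my knowledge, Theorems A(2) and B are new even for $p=1$.

Let $\tilde d(x,y)=\inf\sum_i d(x_{i-1},x_i)$, the infimum being over finite chains from $x$ to $y$. The *metric envelope* $\widetilde M$ is obtained from $(M,\tilde d)$ by identifying points at distance zero.

**Theorem D.** *For every $p$-metric space $M$ and infinite cardinal $\kappa$ the following are equivalent.*

- *(a) $\kappa\le\operatorname{dens}\widetilde M$.*
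- *(b) $\ell_p(\kappa)$ is $C$-complemented in $\mathcal F_p(M)$ for every $C>2^{1/p-1}$.*
- *(c) $\ell_p(\kappa)$ is isomorphic to a quotient of $\mathcal F_p(M)$.*

*The constant $2^{1/p-1}$ cannot be lowered.*

This halves the constant of [1] and replaces its hypotheses by a necessary and sufficient one.

### Results used without proof

Besides basic facts on $\mathcal F_p(M)$ from [2], we use the following.

**(R)** Rosenthal's lemma [17]. Let $m_{nk}\ge0$ satisfy $\sup_n\sum_km_{nk}<\infty$, and let $\eta>0$. There is an infinite $I\subset\mathbb N$ with $\sum_{k\in I\setminus\{n\}}m_{nk}\le\eta$ for all $n\in I$.

**(H)** Hajnal's free set theorem [12]. Let $\lambda<\kappa$ be infinite cardinals and $\#E=\kappa$. For $\beta\in E$ let $G(\beta)\subset E\setminus\{\beta\}$ have cardinality less than $\lambda$. There is $I\subset E$ with $\#I=\kappa$ and $G(\beta)\cap I=\emptyset$ for all $\beta\in I$.

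**(F)** [6, Theorem 2.1]. Let $(C,\rho)$ be a compact purely 1-unrectifiable metric space, $z\in C$ and $\eta>0$. There is a 1-Lipschitz $g:C\to\mathbb R$ with $g(x)-g(z)\ge\rho(x,z)-\eta$ for all $x$, which is *locally flat*: $|g(x)-g(y)|/\rho(x,y)\to0$ uniformly as $\rho(x,y)\to0$.

**(O)** [13, Theorem 8.1]. An infinite metric space $Y$ contains $\operatorname{dens}Y$ pairwise disjoint nonempty open sets.

## 2. Costs of pseudometrics

Fix a base point $0\in M$ and put $\rho=d^p$. Balls $B(x,r)$ in $M$ are open and refer to $\rho$, so $B(x,0)=\emptyset$.

For $A\subset M$, let $V(A)$ be the space of finitely supported real functions on $M$ with support in $A$ and sum zero. Write $\delta_x$ for the indicator of $\{x\}$. For a pseudometric $\sigma$ on $M$ and $\mu\in V(M)$, put
$$N_\sigma(\mu)=\inf\Big\{\sum_{i=1}^n|a_i|^p\sigma(x_i,y_i):\ \mu=\sum_{i=1}^na_i(\delta_{x_i}-\delta_{y_i})\Big\}.$$
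We write $N_\sigma^A$ when the $x_i,y_i$ are required to lie in $A$. The functional $N_\sigma$ is subadditive and $p$-homogeneous. Also $N_\sigma(\delta_x-\delta_y)=\sigma(x,y)$; for the lower bound, apply the linear map $\delta_z\mapsto\mathbf 1_{(0,\sigma(x,z))}\in L_p(\mathbb R)$.

The space $\mathcal F_p(M)$ is the completion of $V(M)$ under $\|\mu\|^p=N_\rho(\mu)$, and it is unchanged by completing $M$ [2, §4]. For $x\in\mathcal F_p(M)$ we write
$$N(x)=\|x\|^p,\qquad D(x,A)=\inf\{N(x-\nu):\nu\in V(A)\}.$$

A family $(x_\gamma)$ has *lower bound $c$* if $N(\sum a_\gamma x_\gamma)\ge c\sum|a_\gamma|^p$ for all finite sums. A bounded family indexed by $\Gamma$ is equivalent to the unit vector basis of $\ell_p(\Gamma)$ exactly when it has a positive lower bound. Subadditivity gives a perturbation principle.

**(P)** If $(x_\gamma)$ has lower bound $c$ and $N(x_\gamma-y_\gamma)\le\eta$ for all $\gamma$, then $(y_\gamma)$ has lower bound $c-\eta$.

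Our first lemma is the theorem of Albiac and Ansorena [3]. We include a short proof giving the absolute constant needed in Theorem B. It uses the reduction to trees from [10] and random partitions in the style of Lee and Naor [16]. **Throughout, $K=41$.**

**Lemma 1.** *Let $\sigma$ be a pseudometric on $M$, $\mu\in V(M)$ and $S=\operatorname{supp}\mu$. Then $N^S_\sigma(\mu)\le KN_\sigma(\mu)$. Consequently:*

- *(a) if $\tau$ is a pseudometric with $\tau\le\sigma$ on $S\times S$, then $N_\tau(\mu)\le KN_\sigma(\mu)$;*
- *(b) $N\le N^A_\rho\le KN$ on $V(A)$ for every $A\subset M$.*

*Proof.* View a representation $\mu=\sum_e a_e(\delta_{x_e}-\delta_{y_e})$ as a finite graph. Deleting loops and merging parallel edges does not increase its cost.

Suppose the graph has a cycle. For suitable signs $\epsilon_e$, replacing $a_e$ by $a_e+t\epsilon_e$ along the cycle preserves $\mu$. As a function of $t$, the cost is concave between consecutive points of the finite set $\{-\epsilon_ea_e\}$, and it does not decrease as $t$ moves away from their convex hull. So it is minimized at one of these points, where an edge disappears.

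We may therefore assume the graph is a forest. Each component represents the restriction of $\mu$ to its vertices, so it suffices to treat one tree with $S\neq\emptyset$.

Replace each edge $e$ by a segment of length $\sigma(x_e,y_e)+\varepsilon$, where $\varepsilon>0$. Let $\Delta$ be the resulting path metric; then $\Delta\ge\sigma$ on vertices. Fix a root vertex $o$, call $\Delta(\cdot,o)$ the depth, and put $h(v)=\Delta(v,S)$.

We define a random map $r$ from the vertices to $S$. On $S$ it is the identity. Let $\xi,\zeta$ be independent and uniform on $[0,1]$. For a vertex $v\notin S$ put
$$s(v)=2^{\lfloor\log_2h(v)+\zeta\rfloor}\in[h(v)/2,\,2h(v)].$$
Let $b(v)$ be the first point on the path from $v$ to $o$ whose depth lies in $s(v)(\xi+\mathbb Z)$, or $o$ if there is none. Let $r(v)$ be the point of $S$ nearest to $b(v)$, with ties broken by a fixed order. Since $\Delta(v,b(v))\le2h(v)$, we have $\Delta(v,r(v))\le5h(v)$.

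Let $uv$ be an edge of length $\ell$ and put $m=\min\{h(u),h(v)\}$. We always have
$$\Delta(r(u),r(v))\le10m+6\ell.$$
Suppose $m>0$. The probability that $s(u)\ne s(v)$ is at most $\log_2(1+\ell/m)\le1.5\,\ell/m$. Condition on a value of $\zeta$ with $s(u)=s(v)=s$. Then $b(u)=b(v)$ unless the edge contains a point with depth in $s(\xi+\mathbb Z)$, which has probability at most $\ell/s\le2\ell/m$. Hence $r(u)\ne r(v)$ with probability at most $3.5\,\ell/m$.

Whether or not $m=0$, it follows that $\mathbb E\,\Delta(r(u),r(v))\le41\ell$. Since $r$ fixes $S$,
$$\mu=\sum_e a_e(\delta_{r(x_e)}-\delta_{r(y_e)}).$$
Take the expected cost of this representation and let $\varepsilon\to0$. ∎

The next two lemmas are variants of the localization and diagonal detector lemmas of [5].

**Lemma 2.** *Let $\mu\in V(M)\setminus\{0\}$, $\emptyset\ne A\subset M$, $0<t\le1$, and*
$$U=\bigcup_{x\in\operatorname{supp}\mu}B\big(x,t\rho(x,A)\big).$$
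*There is a pseudometric $\sigma\le\rho$, vanishing on $(M\setminus U)^2$, with $N_\sigma(\mu)\ge\frac t{2K}D(\mu,A)$.*

*Proof.* Consider the pseudometric $\rho_A(x,y)=\min\{\rho(x,y),\rho(x,A)+\rho(y,A)\}$. We have $D(\delta_x-\delta_y,A)\le\rho_A(x,y)$. As $D(\cdot,A)$ is subadditive and $p$-homogeneous, $D(\mu,A)\le N_{\rho_A}(\mu)$.

Put $g_x=(t\rho(x,A)-\rho(\cdot,x))_+$ and
$$\sigma(u,v)=\max_{x\in\operatorname{supp}\mu}|g_x(u)-g_x(v)|.$$
Then $\sigma\le\rho$, and $\sigma$ vanishes on $(M\setminus U)^2$. If $x,y\in\operatorname{supp}\mu$ and $\rho(x,A)\ge\rho(y,A)$, then
$$\sigma(x,y)\ge g_x(x)-g_x(y)=\min\{t\rho(x,A),\rho(x,y)\}\ge\tfrac t2\rho_A(x,y).$$
Apply Lemma 1(a). ∎

If Lemma 2 is applied to a family of vectors and the sets $U_\gamma$ are pairwise disjoint, then $\sum_\gamma\sigma_\gamma\le2\rho$. Indeed, at most two terms are nonzero at any pair of points.

**Lemma 3.** *Let $\mu_\gamma\in V(M)$, and let $\sigma_\gamma$ be pseudometrics with $\sum_\gamma\sigma_\gamma\le L\rho$ and $N_{\sigma_\gamma}(\mu_\gamma)\ge c>0$.*

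- *(a) If $N_{\sigma_\beta}(\mu_\gamma)=0$ whenever $\beta\ne\gamma$, then $(\mu_\gamma)$ has lower bound $c/L$.*
- *(b) If $(\mu_\gamma)$ is a bounded sequence, some subsequence has lower bound $c/(2L)$.*

*Proof.* The definition of the costs gives $\sum_\beta N_{\sigma_\beta}\le LN$ on $V(M)$. Suppose an index set $I$ satisfies $\sum_{\beta\in I\setminus\{\gamma\}}N_{\sigma_\beta}(\mu_\gamma)\le\eta$ for all $\gamma\in I$. Then
$$LN\Big(\sum_{\gamma\in I}a_\gamma\mu_\gamma\Big)\ge\sum_{\beta\in I}\Big(c|a_\beta|^p-\sum_{\gamma\in I\setminus\{\beta\}}|a_\gamma|^pN_{\sigma_\beta}(\mu_\gamma)\Big)\ge(c-\eta)\sum_{\gamma\in I}|a_\gamma|^p.$$
For (a), take $\eta=0$. For (b), apply (R) to $m_{nk}=N_{\sigma_k}(\mu_n)$ with $\eta=c/2$. ∎

## 3. Proof of Theorem B

By scaling, assume $\theta=1$. Put $\kappa=\#W$ and $\eta=1/(256K)$.

**Selection.** We recursively choose distinct $w_\alpha\in W$ and vectors $\mu_\alpha\in V(M)$ for $\alpha<\kappa$. Write
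$$S_\alpha=\operatorname{supp}\mu_\alpha,\qquad A_\alpha=\{0\}\cup\bigcup_{\beta<\alpha}S_\beta.$$
Since $\kappa$ is uncountable, $V(A_\alpha)$ has a dense subset of cardinality less than $\kappa$. For each $\nu$ in that subset, at most one $w\in W$ satisfies $N(w-\nu)<1/3$. So we can choose a new $w_\alpha$ with $D(w_\alpha,A_\alpha)\ge1/3$. Choose $\mu_\alpha$ with $N(w_\alpha-\mu_\alpha)\le\eta$. Then
$$D(\mu_\alpha,A_\alpha)\ge1/4.$$

**Separating the supports.** Put $r_\alpha(x)=\rho(x,A_\alpha)$ and
$$G(\beta)=\{\alpha\ne\beta:\ \rho(x,y)<r_\alpha(x)/4\text{ for some }x\in S_\alpha,\ y\in S_\beta\}.$$
Fix $y\in M$ and $k\in\mathbb Z$. There is at most one $\alpha$ for which some $x\in S_\alpha$ satisfies
$$2^k\le r_\alpha(x)<2^{k+1}\quad\text{and}\quad\rho(x,y)<r_\alpha(x)/4.$$
Indeed, suppose $\alpha<\alpha'$ had such points $x,x'$. Then $x\in A_{\alpha'}$, so
$$2^k\le r_{\alpha'}(x')\le\rho(x,x')<2^{k-1}+2^{k-1},$$
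which is absurd. Thus each $G(\beta)$ is countable.

If $\kappa>\aleph_1$, apply (H) with $\lambda=\aleph_1$.

If $\kappa=\aleph_1$, the finite set of integers
$$\{\lfloor\log_2r_\alpha(x)\rfloor:x\in S_\alpha,\ r_\alpha(x)>0\}$$
is the same for all $\alpha$ in some uncountable set $E$. The observation above shows that each $G(\beta)\cap E$ is finite. Apply (H) on $E$ with $\lambda=\aleph_0$.

In both cases we obtain $I\subset\kappa$ with $\#I=\kappa$ such that
$$\rho(x,y)\ge\tfrac14\max\{r_\alpha(x),r_\beta(y)\}\qquad(\alpha\ne\beta\in I,\ x\in S_\alpha,\ y\in S_\beta).\tag{1}$$

**The lower bound.** For $\alpha\in I$, apply Lemma 2 to $\mu_\alpha$ and $A_\alpha$ with $t=1/8$. This gives $U_\alpha$ and $\sigma_\alpha$ with $N_{\sigma_\alpha}(\mu_\alpha)\ge1/(64K)$.

By (1), $U_\alpha$ is disjoint from $U_\beta\cup S_\beta$ for distinct $\alpha,\beta\in I$. Hence $\sum_{\alpha\in I}\sigma_\alpha\le2\rho$, and $N_{\sigma_\alpha}(\mu_\beta)=0$ for $\alpha\ne\beta$. By Lemma 3(a), $(\mu_\alpha)_{\alpha\in I}$ has lower bound $1/(128K)$. By (P), $(w_\alpha)_{\alpha\in I}$ has lower bound $1/(256K)>2^{-14}$.

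**Complementation for $p=1$.** Now each $N_{\sigma_\alpha}$ is a seminorm. Hahn–Banach gives linear functionals $f_\alpha$ on $V(M)$ with $f_\alpha(\mu_\alpha)=1$ and $|f_\alpha|\le64KN_{\sigma_\alpha}$. They define an operator $P:\mathcal F_1(M)\to\ell_1(I)$ with $\|P\|\le128K$ and $P\mu_\alpha=e_\alpha$.

Define $S:\ell_1(I)\to\mathcal F_1(M)$ by $Se_\alpha=w_\alpha$. Then $\|PS-\mathrm{Id}\|\le128K\eta=1/2$. Thus $S(PS)^{-1}P$ is a projection onto the closed span of $(w_\alpha)_{\alpha\in I}$. ∎

## 4. Compact reduction for $p$-metric spaces

For $p=1$, compact reduction is due to [7]; a weak version for $p<1$ appears in [4]. The argument of [7] multiplies by Lipschitz cutoff functions, but a $p$-metric space may have no nonconstant real Lipschitz function. We use random cutoffs instead. Step 1 follows an idea of Kalton [15], also used in [5, 7].

**Proposition 4.** *Let $M$ be complete. Let $(\mu_n)$ be a bounded sequence in $V(M)$, no subsequence of which has a positive lower bound. For every $\varepsilon>0$ there is a compact $C\subset M$ with $D(\mu_n,C)<\varepsilon$ for all $n$.*

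*Proof.* Put $\omega(x)=1+\rho(x,0)$. For a finite set $E\ni0$ and $s>0$, put
$$h_E(x)=\frac{\rho(x,E)}{\omega(x)}\in[0,1),\qquad[E]_s=\{x:h_E(x)\le s\}.$$

**Step 1.** *For $0<s<1$ and $\eta>0$ there is a finite $E\ni0$ with $D(\mu_n,[E]_s)\le\eta$ for all $n$.*

Otherwise we can choose $0=n_0<n_1<\cdots$ with $D(\mu_{n_k},A_k)>\eta$, where
$$A_k=[E_k]_s,\qquad E_k=\{0\}\cup\bigcup_{1\le n\le n_{k-1}}\operatorname{supp}\mu_n.$$
Let $j<k$, $x\in\operatorname{supp}\mu_{n_j}$ and $y\in\operatorname{supp}\mu_{n_k}\setminus A_k$. Since $x\in E_k$, we have $\omega(y)<\rho(x,y)/s$. Therefore
$$\rho(x,A_j)+\rho(y,A_k)\le\omega(x)+\omega(y)\le2\omega(y)+\rho(x,y)\le3\rho(x,y)/s.$$
Apply Lemma 2 to $\mu_{n_k}$ and $A_k$ with $t=s/3$. Points of $A_k$ contribute empty balls to $U_k$, so the last inequality shows that the $U_k$ are pairwise disjoint. Lemma 3(b) now gives a subsequence with a positive lower bound, a contradiction.

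**Step 2: random cutoffs.** For $0\in B\subset M$, define a linear map by $R_B\delta_x=\delta_x$ for $x\in B$ and $R_B\delta_x=\delta_0$ otherwise. It projects $V(M)$ onto $V(B)$, and $R_BR_{B'}=R_{B\cap B'}$.

Fix $E$ and $s$. Let $u$ be uniform on $[s,2s]$ and put $R=R_{[E]_u}$. The identity
$$h_E(x)-h_E(y)=\frac{\rho(x,E)-\rho(y,E)}{\omega(x)}+h_E(y)\frac{\omega(y)-\omega(x)}{\omega(x)}$$
and symmetry give
$$|h_E(x)-h_E(y)|\le\frac{2\rho(x,y)}{\max\{\omega(x),\omega(y)\}}.$$
The probability that exactly one of $x,y$ lies in $[E]_u$ is at most $|h_E(x)-h_E(y)|/s$. On that event, $N(R(\delta_x-\delta_y))\le\max\{\omega(x),\omega(y)\}$. Off it, $N(R(\delta_x-\delta_y))\le\rho(x,y)$. Summing over a representation of $\nu\in V(M)$ yields
$$\mathbb E\,N(R\nu)\le(1+2/s)N(\nu).\tag{2}$$
Since $R$ always fixes $V([E]_s)$, it follows that
$$\mathbb E\,N(\nu-R\nu)\le(2+2/s)\,D(\nu,[E]_s).\tag{3}$$
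For fixed $\nu$, the vector $R\nu$ is a step function of $u$, so there are no measurability issues.

**Step 3.** For $k\ge1$ put $s_k=2^{-k-1}$ and $L_k=2+2/s_k$. By Step 1, choose finite sets $F_k\ni0$ with
$$D(\mu_n,[F_k]_{s_k})\le\frac{2^{-k}\varepsilon}{L_1\cdots L_k}\quad\text{for all }n.$$
Let $R_k$ be independent random cutoffs associated with $(F_k,s_k)$. We have
$$\mu_n-R_1\cdots R_m\mu_n=\sum_{k=1}^mR_1\cdots R_{k-1}(\mu_n-R_k\mu_n).$$
By independence, (2) and (3),
$$\mathbb E\,N(\mu_n-R_1\cdots R_m\mu_n)\le\sum_{k=1}^m2^{-k}\varepsilon<\varepsilon.$$

Put $C=\bigcap_k[F_k]_{2s_k}$ and fix $n$. For large $m$, every point of the finite set $\operatorname{supp}\mu_n\setminus C$ lies outside $[F_k]_{2s_k}$ for some $k\le m$. Then $R_1\cdots R_m\mu_n$ always belongs to $V(C)$. Hence $D(\mu_n,C)<\varepsilon$.

It remains to check compactness. If $x\in C$, then $\rho(x,F_1)\le\omega(x)/2$, so $\omega(x)\le b:=2\max_{F_1}\omega$. Thus $\rho(x,F_k)\le2^{-k}b$ for every $k$. So $C$ is closed and totally bounded, hence compact. ∎

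## 5. Proof of Theorem C

We combine (F) with a separation of scales as in [15, 5]. The symbol $\wedge$ denotes the minimum.

**Proposition 5.** *Let $C\subset M$ be compact and purely 1-unrectifiable for $\rho$. Let $(\nu_n)$ be a bounded sequence in $V(C)$ with $N(\nu_n-\nu_m)\ge\theta>0$ for $n\ne m$. Then some subsequence has lower bound $\theta/(32K^2)$.*

*Proof.* By Lemma 1(b), it suffices to assume $M=C$ and obtain the lower bound $\theta/(32K)$.

We first claim that for each $s>0$,
$$N_{\rho\wedge s}(\nu_n)\ge\theta/4\quad\text{for all but finitely many }n.\tag{4}$$
Suppose $\nu_n$ has a representation of $(\rho\wedge s)$-cost less than $\theta/4$. Discarding the terms with $\rho(x_i,y_i)\le s$ shows that $\nu_n$ is at $N$-distance less than $\theta/4$ from
$$H=\Big\{\sum a_i(\delta_{x_i}-\delta_{y_i}):\ \sum|a_i|^p\le\theta/(4s)\Big\}.$$
This set is totally bounded. Indeed, moving all points to a finite $\eta$-net $E$ changes an element of $H$ by at most $\eta\theta/(2s)$ in $N$, and the results lie in a bounded subset of the finite-dimensional space $V(E)$. If there were infinitely many such $n$, two of them would satisfy $N(\nu_n-\nu_m)<\theta$. This proves (4).

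Next let $S\subset C$ be finite with at least two points. For $z\in S$ take $g_z$ from (F), with $\eta$ equal to half the least nonzero distance in $S$. The pseudometric
$$\tau_S(x,y)=\max_{z\in S}|g_z(x)-g_z(y)|$$
satisfies $\tau_S\le\rho$ everywhere and $\tau_S\ge\rho/2$ on $S\times S$. Moreover, $\tau_S/\rho\to0$ uniformly as $\rho\to0$.

Start with $u_0=1$ and $n_0=0$. At stage $k\ge1$:

- put $s_k=2^{-k}u_{k-1}$;
- use (4) to choose $n_k>n_{k-1}$ with $N_{\rho\wedge s_k}(\nu_{n_k})\ge\theta/4$;
- put $\sigma_k=\tau_{\operatorname{supp}\nu_{n_k}}\wedge s_k$;
- choose $0<u_k<u_{k-1}$ such that $\sigma_k\le2^{-k}\rho$ wherever $\rho\le u_k$.

We also have $\sigma_k\le s_k\le2^{-k}\rho$ wherever $\rho\ge u_{k-1}$. A given distance lies in at most one interval $(u_k,u_{k-1})$, so $\sum_k\sigma_k\le2\rho$.

On the support of $\nu_{n_k}$ we have $\sigma_k\ge\frac12(\rho\wedge s_k)$. Lemma 1(a) gives $N_{\sigma_k}(\nu_{n_k})\ge\theta/(8K)$. Lemma 3(b) finishes the proof. ∎

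*Proof of Theorem C.* We may assume that $M$ is complete.

(a)⇒(b). Let $(x_n)$ be bounded with $N(x_n-x_m)\ge1$ for $n\ne m$. Suppose no subsequence has a positive lower bound. Put $\varepsilon=1/(256K^2)$ and choose $\mu_n\in V(M)$ with $N(x_n-\mu_n)\le\varepsilon/n$. By (P), applied to tails, no subsequence of $(\mu_n)$ has a positive lower bound.

Proposition 4 gives a compact $C$ and $\nu_n\in V(C)$ with $N(x_n-\nu_n)\le2\varepsilon$. Then $N(\nu_n-\nu_m)\ge1/2$ for $n\ne m$. By Proposition 5, a subsequence of $(\nu_n)$ has lower bound $1/(64K^2)=4\varepsilon$. By (P), the corresponding subsequence of $(x_n)$ has lower bound $2\varepsilon$, a contradiction.

(b)⇒(c) follows from Riesz's lemma, which holds in $p$-Banach spaces with the usual proof.

(c)⇒(d) holds because $\ell_2$ does not contain $\ell_p$.

(d)⇒(e) holds because the Rademacher functions span a copy of $\ell_2$ in $L_p[0,1]$.

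(e)⇒(a). Suppose $A\subset M$ and $(A,\rho)$ is bi-Lipschitz equivalent to a compact set $C\subset[0,1]$ of positive measure. By [2, Theorem 4.13], the map $\delta_b-\delta_a\mapsto\mathbf 1_{(a,b)}$ identifies $\mathcal F_p([0,1],|\cdot|^{1/p})$ with $L_p[0,1]$. Apply Lemma 1(b) to $A\subset M$ and to $C\subset[0,1]$. It shows that the closure of $V(A)$ in $\mathcal F_p(M)$ is isomorphic to
$$Y=\overline{\operatorname{span}}\{\mathbf 1_{(a,b)}:a<b,\ a,b\in C\}\subset L_p[0,1].$$
For $a<b$ in $C$, the set $(a,b)\setminus C$ is a countable disjoint union of intervals with endpoints in $C$. Hence $\mathbf 1_{(a,b)\cap C}\in Y$. These functions span a dense subspace of $L_p(C)$. So $Y$ contains $L_p(C)$, which is isometric to $L_p[0,1]$. ∎

**Remark 6.** Suppose $\rho=\varphi\circ\Delta$, where $\Delta$ is a metric and $\varphi$ is continuous, increasing and concave, with $\varphi(0)=0$ and $\varphi(t)/t\to\infty$ as $t\to0$. On the completion, the functions $\min\{n\Delta(\cdot,z),\rho(\cdot,z)\}$ are 1-Lipschitz and locally flat for $\rho$. At any given point they equal $\rho(\cdot,z)$ for large $n$. By [6, Theorem A], a compact metric space whose points are uniformly separated by locally flat functions is purely 1-unrectifiable. So (a) holds.

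The choice $\varphi(t)=t^{p/q}$ recovers the Schur $p$-property theorem of [5].

For a different example, let $p<1$, $M=[0,1]$, $\Delta(x,y)=|x-y|$ and $\varphi(t)=t\log(e/t)$. Then $n\varphi(1/n)^{q/p}\to0$ for all $q>p$. Hence every Lipschitz map from $(M,d)$ into a $q$-metric space with $q>p$ is constant. Thus $M$ is not Lipschitz equivalent to any such space, and $\mathcal F_p(M)$ has trivial dual. Nevertheless $\mathcal F_p(M)$ has the Schur $p$-property.

## 6. Proofs of Theorems A and D

A *packing* in a metric space $(Y,\Delta)$ is a set $Z\subset Y$ with a function $r:Z\to[0,\infty)$ such that $\Delta(u,v)\ge r(u)+r(v)$ for distinct $u,v\in Z$. As in [9, 1], consider the functions $g_z=(r(z)-\Delta(\cdot,z))_+$ for $z\in Z$.

At each point at most one $g_z$ is nonzero, and $g_z$ vanishes on $Z\setminus\{z\}$. Moreover,
$$\sum_{z\in Z}|g_z(x)-g_z(y)|\le\Delta(x,y).$$
This is clear unless $g_u(x)>0$ and $g_v(y)>0$ with $u\ne v$. In that case the sum equals $r(u)+r(v)-\Delta(x,u)-\Delta(y,v)$, which is at most $\Delta(x,y)$.

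Given disjoint two-point sets $\{u_\alpha,v_\alpha\}\subset Z$, put $f_\alpha=g_{u_\alpha}-g_{v_\alpha}$. Then
$$\sum_\alpha|f_\alpha(x)-f_\alpha(y)|\le\Delta(x,y),\qquad f_\alpha(u_\alpha)-f_\alpha(v_\alpha)=r(u_\alpha)+r(v_\alpha).\tag{5}$$
The sum has at most two nonzero terms, and $f_\alpha$ vanishes on all the other pairs.

**Lemma 7.** *Let $(Y,\Delta)$ be an infinite metric space, $\kappa=\operatorname{dens}Y$ and $0<\varepsilon<1$. Some packing in $Y$ contains $\kappa$ disjoint pairs with*
$$r(u_\alpha)+r(v_\alpha)>(1-\varepsilon)\Delta(u_\alpha,v_\alpha).$$

*Proof.* Suppose first that $Y$ has fewer than $\kappa$ isolated points. By (O), there are $\kappa$ disjoint open balls with non-isolated centres $u_\alpha$ and radii $t_\alpha>0$. Choose $v_\alpha$ with $0<\Delta(u_\alpha,v_\alpha)<t_\alpha/2$, and put
$$r(u_\alpha)=r(v_\alpha)=\Delta(u_\alpha,v_\alpha)/2.$$
Points $z,z'$ in different pairs satisfy $\Delta(z,z')\ge2\max\{r(z),r(z')\}$. So this is a packing of the required kind.

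Now suppose $Y$ has $\kappa$ isolated points. Put $r_0(x)=\Delta(x,Y\setminus\{x\})/2$, so that $(Y,r_0)$ is a packing. For $E\subset Y$ with $\#E<\kappa$, let
$$m(E)=\inf\Big\{\frac{\Delta(u,v)}{r_0(u)+r_0(v)}:u,v\in Y\setminus E,\ u\ne v\Big\}\ge1,$$
where a quotient with zero denominator is $+\infty$.

We claim that $m(E)\le4$. For each isolated $x$ choose $x'\ne x$ with $\Delta(x,x')\le4r_0(x)$. If some isolated $x\notin E$ has $x'\notin E$, use the pair $x,x'$. Otherwise two distinct isolated points $x,y\notin E$ have $x'=y'$, and then $\Delta(x,y)\le4(r_0(x)+r_0(y))$. This proves the claim.

Put $m=\sup_Em(E)\in[1,4]$. Choose $\lambda>1$ with $\lambda^{-2}>1-\varepsilon$, and $E_0$ with $m(E_0)>m/\lambda$. Then $r=(m/\lambda)r_0$ makes $Y\setminus E_0$ a packing. Since $m(E)\le m$ whenever $\#E<\kappa$, we can recursively choose $\kappa$ disjoint pairs outside $E_0$ with
$$\Delta(u_\alpha,v_\alpha)<\lambda m\,(r_0(u_\alpha)+r_0(v_\alpha))=\lambda^2(r(u_\alpha)+r(v_\alpha)).\qquad∎$$

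### Proof of Theorem A

**(1)** Apply Lemma 7 to $(M,\rho)$. Put
$$\sigma_\alpha(x,y)=|f_\alpha(x)-f_\alpha(y)|,\qquad\mu_\alpha=\frac{\delta_{u_\alpha}-\delta_{v_\alpha}}{d(u_\alpha,v_\alpha)}.$$
The $\mu_\alpha$ have norm one. By (5), $\sum_\alpha\sigma_\alpha\le\rho$ and $N_{\sigma_\alpha}(\mu_\alpha)>1-\varepsilon$. Also $N_{\sigma_\beta}(\mu_\alpha)=0$ for $\beta\ne\alpha$. By Lemma 3(a), $(\mu_\alpha)$ has lower bound $1-\varepsilon$. As $\varepsilon$ is arbitrary, the first assertion follows.

The same argument gives an isometric $\ell_p$ if some packing contains infinitely many disjoint pairs with $r(u_n)+r(v_n)=\rho(u_n,v_n)$. Assume that $M$ is complete with an accumulation point $z$, and put $a(x)=\rho(x,z)$.

If $\rho(x,y)=a(x)+a(y)$ for all distinct $x,y$ in some punctured ball around $z$, take that punctured ball with $r=a$.

Otherwise, recursively choose pairs $u_n\ne v_n$ in $M\setminus\{z\}$ with
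$$t_n=\frac{\rho(u_n,v_n)}{a(u_n)+a(v_n)}<1,$$
and put $r=t_na$ on the $n$th pair. Choose each pair so close to $z$ that $2a(y)<a(x)-r(x)$ whenever $y$ is in that pair and $x$ is in an earlier one. Then $\rho(x,y)\ge a(x)-a(y)>r(x)+r(y)$. This gives the required packing.

**(2) and (3)** Let $X$ be an infinite-dimensional closed subspace and $\kappa=\operatorname{dens}X$. Assume that $\kappa$ is uncountable or that condition (a) of Theorem C holds.

The closed span of fewer than $\kappa$ vectors is a proper subspace of $X$. Riesz's lemma therefore gives a uniformly separated subset of the unit sphere of cardinality $\kappa$. By Theorem B or C, it contains a family $(x_\gamma)_{\gamma<\kappa}$ with a positive lower bound.

We finish with James's blocking argument [14]. For $E\subset\kappa$ with $\#E<\kappa$, let $c(E)$ be the best lower bound of $(x_\gamma)_{\gamma\notin E}$. Put $c=\sup_Ec(E)\in(0,1]$. Given $\lambda>1$, choose $E_0$ with $c(E_0)>c/\lambda$.

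Recursively choose $\kappa$ finite combinations $y_\alpha=\sum_\gamma b_{\alpha\gamma}x_\gamma$, with pairwise disjoint index sets avoiding $E_0$, such that $\sum_\gamma|b_{\alpha\gamma}|^p=1$ and $N(y_\alpha)<\lambda c$. This is possible because fewer than $\kappa$ indices are excluded at each stage. Then
$$\frac c\lambda\sum|a_\alpha|^p\le N\Big(\sum a_\alpha y_\alpha\Big)\le\lambda c\sum|a_\alpha|^p.$$
Taking $\lambda$ close to 1 proves (2) and the sufficiency in (3). Necessity in (3) is (c)⇒(a) of Theorem C. ∎

### Proof of Theorem D

(a)⇒(b). It suffices to treat $\kappa=\operatorname{dens}\widetilde M$. Apply Lemma 7 to $\widetilde M$ with $2\varepsilon^p<1$, and regard the $f_\alpha$ as functions on $M$. Define
$$P(\delta_x-\delta_y)=(f_\alpha(x)-f_\alpha(y))_{\alpha<\kappa}.$$
By (5), this vector has $\ell_1$-norm at most $\tilde d(x,y)\le d(x,y)$, and it has at most two nonzero coordinates. Thus $P$ extends to an operator $\mathcal F_p(M)\to\ell_p(\kappa)$ with $\|P\|\le2^{1/p-1}$.

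We have $f_\alpha(u_\alpha)-f_\alpha(v_\alpha)>(1-\varepsilon)\tilde d(u_\alpha,v_\alpha)$. By the definition of $\tilde d$, the same strict inequality holds with $\tilde d(u_\alpha,v_\alpha)$ replaced by the $d$-length of some chain joining representatives of these points. Some link $(x_\alpha,y_\alpha)$ of that chain then satisfies
$$f_\alpha(x_\alpha)-f_\alpha(y_\alpha)>(1-\varepsilon)d(x_\alpha,y_\alpha).$$

Put $Se_\alpha=(\delta_{x_\alpha}-\delta_{y_\alpha})/d(x_\alpha,y_\alpha)$, so that $\|S\|=1$. The vector $PSe_\alpha$ has at most two nonzero coordinates, $\ell_1$-norm at most 1, and $\alpha$th coordinate greater than $1-\varepsilon$. Hence $\|PS-\mathrm{Id}\|^p\le2\varepsilon^p$.

By the Neumann series, $PS$ is invertible. The operator $(PS)^{-1}P$ is a left inverse of $S$ of norm at most $2^{1/p-1}(1-2\varepsilon^p)^{-1/p}$. Taking $\varepsilon$ small proves (b).

(b)⇒(c) is clear.

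(c)⇒(a). Composing a surjection onto $\ell_p(\kappa)$ with the inclusion into $\ell_1(\kappa)$ gives an operator $T$ with dense range. The map $x\mapsto T(\delta_x-\delta_0)$ is $d$-Lipschitz into a normed space, hence $\tilde d$-Lipschitz. So a continuous image of $\widetilde M$ spans a dense subspace of $\ell_1(\kappa)$. Thus $\kappa\le\operatorname{dens}\widetilde M$.

*Optimality.* Let $M$ be any infinite set with $d(x,y)=1$ for $x\ne y$. It suffices to show that if $S:\ell_p\to\mathcal F_p(M)$ has norm one and $PS=\mathrm{Id}$, then $\|P\|\ge2^{1/p-1}$.

Write $P(\delta_x-\delta_0)=(\phi_n(x))_n$. The $n$th coordinate functional of $P$ has norm $\sup_{x,y}|\phi_n(x)-\phi_n(y)|$. This is at least 1, because the functional takes the value 1 at $Se_n$.

Fix $0<\eta<a<1/2$ and choose $z_n$ with $|\phi_n(z_n)|>a$. Since $\sum_k|\phi_k(z_n)|^p\le\|P\|^p$, (R) gives $n\ne m$ with $|\phi_n(z_m)|\le\eta$ and $|\phi_m(z_n)|\le\eta$. Then
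$$\|P\|^p\ge\|P(\delta_{z_n}-\delta_{z_m})\|^p\ge2(a-\eta)^p.$$
Let $a\to1/2$ and $\eta\to0$. ∎
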